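\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bigthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\OO{\mathcal O}
\def\qhs{\mathbb Q\text{HS}}
\def\xfn{(X_{f,n},0)}
\def\gmin{\Gamma^{min}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Splice quotients $\{z^n=f(x,y)\}$]
{The splice quotients among the surface singularities $\{z^n=f(x,y)\},$ for $f$ reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{f,n}=\{z^n=f(x,y)\}$ have an isolated singularity at the origin. For $f$ irreducible, E. Sell determined when the resolution graph of $X_{f,n}$ is that of a splice quotient in the sense of W. Neumann and J. Wahl. We solve this problem for every reduced $f.$ We then solve the corresponding analytic problem: $X_{f,n}$ is itself a splice quotient if and only if $f$ can be written in one of a few explicit forms. Every topological type that passes the combinatorial test contains such an $f,$ and we determine the types for which every $f$ gives a splice quotient.
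\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(X,0)$ be a normal complex surface singularity whose link is a rational homology sphere ($\qhs$), so that its minimal good resolution graph is a tree of rational curves. When this graph satisfies the \textit{semigroup and congruence conditions}, W. Neumann and J. Wahl \cite{NW} construct singularities having that graph as quotients of explicit complete intersections. These are the \textit{splice quotients}. Among singularities with $\qhs$ link they include the weighted homogeneous ones \cite{N} and, by a theorem of T. Okuma \cite{Okuma}, the rational and the minimally elliptic ones. For any other class there are two questions to answer. The topological question is which graphs satisfy the conditions, and the analytic question is which singularities with those graphs are splice quotients.

We consider both questions for $X_{f,n}:=\{z^n=f(x,y)\},$ where $n>1$ and $f\in\OO:=\C\{x,y\}$ is reduced and singular. If the link is an integral homology sphere, then $\xfn$ is a splice quotient \cite{zhs}. For $f$ irreducible, E. Sell \cite{Sell} answered the topological question, using the description of the resolution graph by R. Mendris and A. N\'emethi \cite{MN}. She also showed that each topological type on her list contains a splice quotient of the form $z^n=f(x,y)$ (see \cite{Sell2} and the introduction of \cite{Sell}). On the other hand, the equisingular deformation $z^2=x^4+y^9+txy^7$ is not a deformation through splice quotients \cite[10.4]{ECT}. In this paper we answer both questions for all reduced $f.$

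To state the results we need some terminology. We exclude $f$ with an ordinary double point, for which $X_{f,n}$ is $A_{n-1}.$ Let $T$ be the minimal embedded resolution graph of $f,$ with one arrow for each irreducible factor, and let $m_v$ be the multiplicity of $f$ along the exceptional curve $E_v.$ A \textit{node} is a vertex of valency at least three, arrows included. The \textit{branches} at a node $v$ are the components of $T-\{v\},$ a single arrow being allowed. The \textit{weight} of a branch is the determinant of minus its intersection matrix. A \textit{tail} is a branch that is a string without an arrow. An \textit{end curve} of a tail is a plane curve whose strict transform meets the exceptional set once, transversally, on the last curve of the tail. We write $(m,n)$ for a greatest common divisor and $g\cdot h$ for the intersection multiplicity of two plane curves.

Put $c_v:=(n,m_v),$ and call a node $v$ \textit{special} if $c_v>1.$ We call a special node \textit{good} if it has valency three, one of its branches is the arrow of a factor $f_v$ of $f,$ another is a tail with an end curve $g_v=0,$ and
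$$e_v:=\frac{g_v\cdot f}{c_v}-g_v\cdot\hat f_v,\qquad\text{where }\hat f_v:=f/f_v,$$
belongs to the semigroup $S_v$ of the irreducible curve $g_v=0.$ In this case $p_v$ denotes the weight of the tail, $a_v=g_v\cdot f_v$ the weight of the third branch, and $\mu_v$ the Milnor number of $g_v.$ All of these data depend only on $T$ and $n.$

There is one exceptional family. Let $1<p<a$ be relatively prime, and let $N\geq 2ap.$ We say that $f$ has \textit{type} $W(p,a,N)$ if either $N$ is odd and $f$ is irreducible with topological pairs $(p,a),(2,N)$ in the sense of \cite{EN}, or $N$ is even and $f=f_1f_2,$ with both factors equisingular to $x^a+y^p$ and $f_1\cdot f_2=N/2.$ For $N=2ap$ the graph $T$ has one node, of multiplicity $2ap.$ For $N>2ap$ it has a second node, of multiplicity $N$ or $2N$ according as $N$ is even or odd.

\begin{bigthm}
Let $f$ be reduced and let $n>1.$ Then $\xfn$ has $\qhs$ link and a minimal good resolution graph that satisfies the semigroup and congruence conditions if and only if either
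\begin{itemize}
\item[(i)] every special node of $T$ is good, or
\item[(ii)] $f$ has type $W(p,a,N)$ for some $p,a,N,$ and $c_v=2$ at every node.
\end{itemize}
\end{bigthm}

If $f$ is irreducible with topological pairs $(p_i,a_i),$ $1\leq i\leq s,$ where $s\geq2,$ then only the last node carries an arrow, and under (i) we have $e_v=a_s/(n,a_s)$ there. So (i) and (ii) reduce to the two cases of Sell's theorem. Our proof does not use that theorem.

The analytic question has the following answer. For $N>2ap,$ choose $i,j\geq0$ with $pi+aj=N-ap,$ and put
$$f_{p,a,N}:=(x^a+y^p+x^iy^j)^2-4x^ay^p.$$

\begin{theorem}\label{analytic}
In Case (i), $\xfn$ is a splice quotient if and only if for every special node $v$ one can write
\begin{equation}\label{decomp}
f_v=g^{p_v}+\hat f_v^{\,c_v-1}h^{c_v}
\end{equation}
with $g,h\in\OO$ and $g=0$ an end curve of the tail at $v.$

In Case (ii), $\xfn$ is a splice quotient if and only if, up to a unit factor and a change of coordinates,
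$$f=\begin{cases}(x^a+y^p)(x^a+\varepsilon y^p)\text{ for some unit }\varepsilon\in\OO&\text{if }N=2ap,\\ f_{p,a,N}&\text{if }N>2ap.\end{cases}$$
\end{theorem}

For $f$ irreducible, (\ref{decomp}) says that $f=g^{p_s}+h^{(n,a_s)}.$ In Case (ii) with $N>2ap,$ exactly one analytic type of curve gives a splice quotient.

\begin{theorem}\label{all}
Fix $T$ and $n$ satisfying (i) or (ii). Then $\xfn$ is a splice quotient for some $f$ with graph $T.$ It is a splice quotient for every $f$ with graph $T$ if and only if
\begin{itemize}
\item $p_v(a_v-e_v+\mu_v-1)\leq 2a_v$ at every special node, in Case (i);
\item $p=2$ and $a=3,$ in Case (ii).
\end{itemize}
\end{theorem}

As noted above, the existence statement for $f$ irreducible is due to Sell. Her example $(x^3-y^2-y^3)^2-4y^5$ is $f_{2,3,15}$ with the sign of $y$ changed. She expected that few topological types would consist entirely of splice quotients, and Theorem \ref{all} lists them. For instance, for $f$ irreducible in Case (i), with $s\geq2$ and $c=(n,a_s)>1,$ the inequality says that either $p_s=2$ and $a_s/c\geq\mu_v-1,$ or $p_s=3,$ $c=2$ and $a_s\geq6(\mu_v-1).$

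\begin{example}\
\begin{itemize}
\item Let $f=\prod_{k=1}^r((x-ky)^2+y^a)$ and $n=3,$ where $r\geq2$ is prime to $3,$ $a\geq3$ is odd, and $3$ divides $a+2r-2.$ There are $r$ special nodes, each with $e_v=(a-4r+4)/3.$ If $a\geq4r-4,$ every curve equisingular to $f$ gives a splice quotient. Otherwise none gives even the graph of one.
\item For $f=x^4+y^9$ and $n=2$ we have $p_v=9,$ $a_v=4,$ $e_v=2$ and $\mu_v=0.$ The inequality of Theorem \ref{all} would read $9\leq8,$ in agreement with the deformation mentioned above.
\item The curve $y^5+(x^3+y^2)^2$ has type $W(2,3,15).$ Hence $z^{2k}=y^5+(x^3+y^2)^2$ is a splice quotient whenever $(k,30)=1.$ This was left open in \cite[Example 1.1]{Sell}.
\end{itemize}
\end{example}

Section \ref{n-w} recalls the facts about splice quotients that we use, and section \ref{top} describes the resolution of $\xfn.$ In section \ref{mc} we show that (i) or (ii) is necessary. In section \ref{ec} we translate the existence of end curve functions into equations in the plane. The three theorems are proved in section \ref{proofs}.

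\section{The monomial condition and end curves}\label{n-w}

Let $\wt X$ be a good resolution, with graph $\Gamma,$ of a normal surface singularity $(X,0)$ with $\qhs$ link. A \textit{curvette} at $v$ is a smooth curve germ that meets $E_v$ transversally and meets no other exceptional curve. An \textit{end curve} is a curvette at a leaf. We call a noncompact curve on $\wt X$ \textit{$\Q$-Cartier} if a multiple of its image in $X$ is principal. We write $X^{min}$ and $\gmin$ for the minimal good resolution and its graph.

\begin{definition}
Choose an end curve at each leaf, and let $B$ be a branch of $\Gamma$ at $v.$ An effective divisor $D,$ supported on the curves of $B$ and on their end curves, is \textit{admissible} for $(v,B)$ if $D\cdot E_v=1$ and $D\cdot E_w=0$ for all $w\neq v.$ The graph satisfies the \textit{monomial condition} if there is an admissible divisor for every node $v$ and every branch at $v.$
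\end{definition}

This is Condition 3.3 of \cite{Okuma}. It is equivalent to the semigroup and congruence conditions taken together \cite[\S13]{NW}.

\begin{theorem}[End Curve Theorem, \cite{NW}, \cite{ECT}]\label{ect}
The singularity $(X,0)$ is a splice quotient if and only if every leaf of $\gmin$ has a $\Q$-Cartier end curve. In that case $\gmin$ satisfies the semigroup and congruence conditions.
\end{theorem}

If $\gmin$ has no node, then $(X,0)$ is a cyclic quotient singularity. Every curve on it is $\Q$-Cartier, and it counts as a splice quotient. The next two lemmas are standard.

\begin{lemma}\label{descent}
Suppose that $\gmin$ has a node, and choose an end curve at each leaf of $\Gamma.$ Then the images of these curves in $X^{min}$ include an end curve at each leaf of $\gmin.$
\end{lemma}

\begin{proof}
By induction it is enough to consider one blow-up. If its center is a smooth point of the exceptional set lying on a leaf $E,$ then the new curve is a leaf, and its end curve maps to an end curve at $E.$ All other leaves remain leaves.
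\end{proof}

\begin{lemma}\label{principal}
Let $D$ be a divisor on $\wt X$ with $D\cdot E_v=0$ for all $v.$ If the noncompact components of $D$ are $\Q$-Cartier, then $D$ is principal.
\end{lemma}

\begin{proof}
A multiple of $D$ is principal, since the intersection form is nondegenerate. As the link is a $\qhs,$ the group of line bundles of degree zero on all $E_v$ is the vector space $H^1(\wt X,\OO_{\wt X}),$ which has no torsion.
\end{proof}

\section{The resolution graph}\label{top}

\subsection{The plane curve}\label{plane}

Let $Y\to\C^2$ be the minimal embedded resolution of $f.$ A branch of $T$ is \textit{dead} if it contains no arrow. We use the following standard facts (see \cite{EN}, \cite{Wall}).

\begin{itemize}
\item[(P1)] Vertices of valency at most two have self-intersection at most $-2.$ The weights at a node are pairwise relatively prime, and at most two of them exceed $1.$ A dead branch has weight greater than $1.$
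\item[(P2)] At most one dead branch at a node $u$ contains a node. The nodes $v_1,\dots,v_k$ of such a branch lie in this order on a path leading to $v_{k+1}:=u.$ For $j\leq k,$ the node $v_j$ has three branches: a tail of weight $p_j,$ a dead branch of weight $a_j$ (containing $v_{j-1}$ if $j>1$), and a branch of weight $1$ containing $u.$ Let $a_{k+1}$ be the weight of the given branch at $u,$ and $p_{k+1}$ the product of the other weights at $u.$ Then the string between $v_j$ and $v_{j+1}$ has determinant $a_{j+1}-a_jp_jp_{j+1}>0.$
\end{itemize}

Let $B$ be a branch of weight $d$ at $v,$ let $v'$ be its vertex adjacent to $v,$ and let $d':=\det(B-\{v'\}).$ Since $\det T=1,$ we have $(d,d')=1.$ For a curvette $C$ at a vertex $w$ of $B,$ let $\ell'_{vC}$ be the determinant of the graph obtained from $B$ by deleting the path from $v'$ to $w.$ Let $D$ be a $\Q$-divisor on $Y$ with $D\cdot E_w=0$ for all $w$ in $B,$ whose noncompact components meeting $B$ are curvettes $C.$ The usual formula for the inverse of the intersection matrix of a tree gives
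\begin{equation}\label{basic}
d\,D_{v'}-d'D_v=\sum_C D_C\,\ell'_{vC},
\end{equation}
where subscripts denote coefficients. If $B$ is an arrow $C,$ this holds with $v'=C,$ $d=\ell'_{vC}=1$ and $d'=0.$ Taking $D=\dv f,$ we find
\begin{equation}\label{deadgcd}
(m_v,m_{v'})=m_v/d\quad\text{if $B$ is dead.}
\end{equation}

Suppose that $v$ has exactly three branches: an arrow $f_v,$ a tail of weight $p$ with end curve $g=0,$ and a branch $B$ of weight $a.$ Then $g\cdot f_v=a,$ and $g\cdot C=\ell'_{vC}$ for every curvette $C$ on $B.$ With $L:=g\cdot\hat f_v$ we have $m_v=p(a+L),$ and the definition of $e_v$ becomes
\begin{equation}\label{ae}
a=(c_v-1)L+c_ve_v.
\end{equation}

\subsection{The cyclic cover}\label{cover}

The following construction is the one used in \cite{MN}. Choose an end curve for each tail. From now on we regard these curves and the arrows as noncompact vertices of $T,$ of multiplicities $0$ and $1$ respectively, and we call them the \textit{ends} of $T.$ Put $c_v=(n,m_v)$ for every vertex, and $c_{vw}=(n,m_v,m_w)$ for every edge $vw.$ The number $c_{vw}$ is constant along a string.

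Let $W\to Y$ be the normalized pull-back of $X_{f,n}\to\C^2.$ It is a Galois cover with cyclic group $G$ of order $n.$ Let $\wt T$ be the dual graph of the preimage of all the curves of $T,$ so that $T=\wt T/G.$ The ramification index along $E_v$ is $n/c_v,$ and the preimage of $E_v$ is a possibly disconnected cyclic cover of $E_v$ of degree $c_v.$ Over an edge $vw$ lie $c_{vw}$ points. At each of them $W$ is toric, with character lattice $\Z^2+\Z\,(m_v/n,m_w/n).$ Resolving these points by strings gives a good resolution $\wt X$ of $X_{f,n}.$ Every leaf of its graph meets a lift of an end of $T$ transversally. The link is a $\qhs$ if and only if $\wt T$ is a tree and its compact curves are rational.

We identify a function $D$ from the vertices of $\wt T$ to $\Q$ with the $\Q$-divisor $\sum (n/c_v)D_vE_v$ on $W;$ here $m_v$ and $c_v$ refer to the image of $v$ in $T.$ With this normalization, pulling back from $Y$ does not change coefficients. By the toric description, $D$ is Cartier if and only if for every edge $vw$ of $\wt T$ there is an integer $k$ such that
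\begin{equation}\label{cartier}
D_v\equiv km_v/n\quad\text{and}\quad D_w\equiv km_w/n\pmod\Z.
\end{equation}
Call the edge $vw$ \textit{unramified at} $v$ if $c_{vw}=c_v.$ Since $D_v$ determines $k$ modulo $n/c_v,$ we have:
\begin{itemize}
\item[(U)] If $D$ is Cartier and $vw$ is unramified at $v,$ then the class of $D_w$ modulo $\Z$ depends only on $D_v$ and on the image of the edge in $T.$ It is zero if $D_v\in\Z.$
\end{itemize}
If $\tilde v$ is a lift of a compact vertex $v$ of $T,$ then averaging over the stabilizer of $\tilde v$ and using the projection formula gives
\begin{equation}\label{mean}
D\cdot E_{\tilde v}=\deg(E_{\tilde v}\to E_v)\Big(E_v^2\,D_{\tilde v}+\sum_w\overline D_w\Big).
\end{equation}
Here $w$ runs over the neighbors of $v$ in $T,$ and $\overline D_w$ is the mean of $D$ over the lifts of $w$ adjacent to $\tilde v.$

Let $B$ be a branch of $\wt T$ at $v.$ We call an effective Cartier divisor $D$ supported on $B$ \textit{admissible} for $(v,B)$ if $D\cdot E_v=1$ and $D\cdot E_w=0$ for all other compact $w.$ By (\ref{mean}), its value at the vertex $v'$ of $B$ adjacent to $v$ is
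\begin{equation}\label{first}
D_{v'}=c_{vv'}/c_v.
\end{equation}

\subsection{The core}\label{core}

Assume that the link is a $\qhs.$ The vertices and edges of the tree $\wt T$ fixed by $G$ form a subtree containing all the arrows. We call it the \textit{core}, and identify it with its image in $T.$

A nontrivial cyclic cover $\mathbb P^1\to\mathbb P^1$ has exactly two branch points, and is totally ramified over both. So at a node $v$ of the core there are two possibilities. If $c_v=1,$ all edges at $v$ lie in the core. If $v$ is special, exactly two edges at $v$ lie in the core, and we call the corresponding branches of $T$ \textit{principal}. We call the other branches at a special $v$ \textit{split}. A split branch is dead, its first edge is unramified at $v,$ and its preimage consists of $c_v$ branches of $\wt T.$ The preimage of a principal branch $B$ is a single branch, which we denote $\wt B.$

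We need to know that the relevant nodes survive in $\gmin.$

\begin{lemma}\label{survive}
Let $v$ be a node of $\wt T.$
\begin{itemize}
\item[(a)] A branch at $v$ which lies over a dead branch, and whose first edge is unramified at $v,$ cannot be blown down to a smooth point.
\item[(b)] Suppose that either $v$ is a special node of the core and $A=\wt B$ for a principal branch $B$ containing a node, or $v$ is outside the core and $A$ is the branch at $v$ containing the core. Then $v$ is a node of $\gmin,$ and $A$ is not entirely contracted in $X^{min}.$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise the branch is unimodular on $\wt X.$ Then near it there is a Cartier divisor $D$ with $D_v=1,$ supported on $E_v$ and the compact curves of the branch, that has degree zero on the latter. By uniqueness it is a pull-back from $Y,$ so $D_{v'}=d'/d$ by (\ref{basic}). Since $d>1,$ this contradicts (U).

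(b) One passes from $\wt X$ to $X^{min}$ by blowing down curves that meet at most two other exceptional curves. It therefore suffices to find three branches at $v,$ including $A,$ none of which can disappear while $E_v$ is present.

In the first case, (a) provides two such branches over a split branch. Suppose that $\wt B$ is blown down to a smooth point, at which $E_v$ is smooth. Linearize the action of $G$ at this point, with $E_v$ as one axis. An arrow in $\wt B$ is fixed pointwise by $G,$ and so must be the other axis. Thus the germ obtained from $Y$ by contracting $B$ is toric, and the zero set of $f$ lies in its toric boundary. By the minimality of $Y,$ the branch $B$ is the minimal resolution of this germ. It is then a string, contrary to the hypothesis.

In the second case, the translates of $A$ under $G$ cover $\wt T.$ The set of curves contracted in $X^{min}$ is $G$-invariant and $X_{f,n}$ is singular, so $A$ is not contracted. By (P2), the image of $v$ has three branches, two of them dead. The cover of $\mathbb P^1$ given by $E_v$ is totally ramified in the direction of the core. If its degree is $1,$ then (a) applies over both dead branches. If its degree is $\gamma>1,$ then one of the dead directions is unramified, and (a) applies to the $\gamma$ branches over it.
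\end{proof}

\section{The semigroup and congruence conditions}\label{mc}

Throughout this section we assume that the link is a $\qhs$ and that $\gmin$ satisfies the monomial condition. Our goal is to deduce (i) or (ii).

\begin{lemma}\label{exist}
There is an admissible divisor on $W$ for $(v,\wt B)$ whenever $B$ is a principal branch at a special node $v$ of the core. There is also one for each node of $\wt T$ outside the core, in the direction of the core.
\end{lemma}

\begin{proof}
Suppose first that $B$ contains no node. Then $\wt B$ gives a string on $\wt X$ that terminates in a noncompact curve. Give each curve of this string the determinant of the part of the string between it and $E_v$ as its coefficient. In all other cases Lemma \ref{survive}(b) applies. We then take an admissible divisor on $X^{min},$ using the end curves provided by Lemma \ref{descent}, and pull it back to $\wt X.$ In either case the divisor has degree zero on the curves contracted in $W,$ and so it comes from a Cartier divisor on $W.$
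\end{proof}

\subsection*{Conditions in the direction of a principal branch}

Let $B$ be a principal branch at a special node $v$ of the core. We say that $D$ is \textit{balanced} on $B$ if, for each special node $u$ of the core lying in $B$ and each neighbor $w$ of $u$ in a split branch, $D$ has the same value at all lifts of $w.$

\begin{lemma}\label{balance}
There is a balanced admissible divisor for $(v,\wt B).$
\end{lemma}

\begin{proof}
We use induction on the size of $B.$ Start with any admissible $D.$ Let $u$ and $w$ be as above, and let $w_1,\dots,w_c$ be the lifts of $w,$ numbered so that $D_{w_1}$ is smallest. By (U), $t:=\sum_j(D_{w_j}-D_{w_1})$ is a nonnegative integer. On the branch at $u$ containing $w_j,$ replace $D$ by a $G$-translate of its restriction to the branch containing $w_1.$ The result is effective and Cartier, and the only intersection number that has changed is the one with $E_u,$ which is now $-t.$ To correct this, add $t$ times a balanced admissible divisor for the principal branch at $u$ that does not contain $v.$ This does not disturb the balance anywhere else, so we can treat the pairs $u,w$ one after another.
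\end{proof}

\begin{lemma}\label{propagate}
Let $D$ be a Cartier divisor that is balanced on $B$ and has degree zero on the compact curves of $\wt B.$ Then there is a single integer $k$ such that $D_w\equiv km_w/n\pmod\Z$ for $w=v$ and for every vertex $w$ of the core lying in $B.$
\end{lemma}

\begin{proof}
Choose $k$ as in (\ref{cartier}) for the first edge of $B,$ and put $D':=D-(k/n)\dv f.$ Let $u$ be a compact vertex of the core in $B,$ and suppose that $D'$ is integral at $u$ and at its neighbor toward $v.$ If $c_u=1,$ then (\ref{cartier}) shows that $D'$ is integral at all neighbors of $u.$ If $c_u>1,$ then $u$ has exactly one further neighbor in the core. At the neighbors outside the core $D'$ is integral by (U), and so are the means in (\ref{mean}), because $D$ is balanced. Now $D'\cdot E_u=0$ shows that $D'$ is integral at the remaining neighbor.
\end{proof}

\begin{proposition}\label{weightone}
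Let $v$ be a special node of the core.
\begin{itemize}
\item[(a)] Every principal branch of weight $1$ at $v$ is an arrow, and there is at least one such branch.
\item[(b)] If $v$ has valency three and its split branch is a tail, then $v$ is good.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B$ be a principal branch of weight $d,$ and put $c=c_v.$ Take a balanced admissible divisor $D,$ and $k$ as in Lemma \ref{propagate}. Since $D_v=0$ and $D_{v'}=1/c,$ we have $k/n=\kappa/c$ for an integer $\kappa$ with $\kappa m_{v'}\equiv1\pmod c.$ Every arrow $C$ in $B$ has $D_C\equiv\kappa/c\pmod\Z.$ Applying (\ref{basic}) to the average of $D$ over $G$ gives
\begin{equation}\label{sum}
d/c=\sum_C\overline D_C\,\ell'_{vC},
\end{equation}
where $C$ runs over the ends in $B$ and $\overline D_C\geq0$ is the mean over the lifts of $C.$

(a) If $d=1,$ then $B$ contains an arrow by (P1). Each arrow has $D_C\geq1/c,$ so there is exactly one, and $\ell'_{vC}=1.$ Any branch leaving the path from $v$ to $C$ would be dead and would contribute a factor greater than $1$ to $\ell'_{vC}.$ Hence $B$ is a string of determinant $1,$ and by (P1) it has no compact vertex. Finally, $v$ has a split branch, whose weight exceeds $1,$ so by (P1) one of the principal branches has weight $1.$

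(b) One principal branch is an arrow; let $B$ be the other, of weight $a.$ The multiplicities of the three neighbors of $v$ add up to a multiple of $m_v,$ and the one in the tail is divisible by $c.$ Hence $m_{v'}\equiv-1$ and $\kappa\equiv-1\pmod c.$ So $D_C-(c-1)/c$ is a nonnegative integer for each arrow $C$ in $B.$

We show that $\overline D_C$ is an integer for the other ends $C.$ This is clear if $C$ is in the core. If $C$ lies on a split tail, then $D$ is the same on all lifts of that tail, because it is balanced and its values along a string are determined by the first two. So $\overline D_C$ is again an integer. By Proposition \ref{exceptional} below, whose proof uses only (a), there are no other ends: in the graphs found there, no node of the core has a split tail. Since $\ell'_{vC}=g_v\cdot C,$ Equation (\ref{sum}) now gives $a/c-(c-1)L/c\in S_v.$ By (\ref{ae}), this number is $e_v.$
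\end{proof}

\subsection*{Conditions in the direction of the core}

For $f$ irreducible, the two steps of the next proof correspond to those of \cite[\S6.2]{Sell}.

\begin{proposition}\label{exceptional}
If a split branch $B$ at a special node $u$ of the core contains a node, then (ii) holds with $N>2ap.$
\end{proposition}

\begin{proof}
We use the notation of (P2). Within this proof we write $a=a_{k+1},$ $p=p_{k+1}$ and $c=c_u.$ Let $B_1,\dots,B_c$ be the branches over $B,$ and let $u_j\in B_j$ be the neighbor of $u.$

Let $v$ be $v_k,$ or else $v_{k-1}$ if it is known that $c_{v_k}=c.$ Every edge between $v$ and $u$ then has $c$ lifts, so each $B_j$ contains exactly one lift of this path. Put $\gamma:=c_v/c.$ Let $D$ be admissible for the lift of $v$ in $B_1,$ in the direction of the core. By (\ref{first}), its first nonzero value is $1/\gamma.$ By (U), the numbers $t_j:=D_{u_j}-D_{u_1}$ are integers. Put $\tau:=\frac1c\sum_jt_j$ and
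$$\sigma_j:=aD_{u_j}-a'D_u=\sigma_1+at_j,$$
where $a'$ is the number $d'$ for the branch $B.$ For $j\neq1,$ average $D$ over the stabilizer of $B_j$ and apply (\ref{basic}). This expresses $\sigma_j$ as a nonnegative combination of the $\ell'_{uC}.$ In particular, $\sigma_j\geq0$ for $j\neq1.$

Define a $\Q$-divisor $D^*$ on $Y$ as follows. At a vertex of $B$ take the mean of $D$ over its lifts in $B_1,$ and at any other vertex take the mean over all lifts. By (\ref{mean}), $D^*\cdot E_v=1/\gamma$ and $D^*\cdot E_u=-\tau,$ and $D^*$ has degree zero on all other exceptional curves. Let $C_v$ and $C_u$ be curvettes at $v$ and $u.$ We will apply (\ref{basic}) twice: to $D^*-C_v/\gamma$ on the branch $B$ at $u,$ and to $D^*+\tau C_u$ on the branch of weight $1$ at $v.$

\textit{Step 1: $v=v_k.$} The two equations are
\begin{equation}\label{step1}
\sigma_1=-a_kp_k/\gamma,\qquad 1/\gamma=p\tau+\rho,
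\end{equation}
where $\rho\geq0$ is a combination, with positive coefficients, of the values of $D$ at the ends not lying over $B.$ Since $\sigma_1<0,$ we have $t_j\geq1$ for $j\neq1,$ so $\tau\geq(c-1)/c.$ Recall that $u$ carries an arrow, by Proposition \ref{weightone}(a).

Suppose $p=1.$ Then $B$ is the only split branch at $u,$ and the other two branches are arrows. So $m_u=2a,$ and $c=2$ by (\ref{deadgcd}). If $\gamma>1,$ then (\ref{step1}) forces $\gamma=2$ and $\rho=0.$ Then $D$ vanishes at the arrows, so $D_u\in\Z$ by (\ref{cartier}), and $D_{u_1}\in\Z$ by (U). It follows that $D$ is integral along the whole string from $u$ to the lift of $v.$ But it takes the value $1/2$ there. Hence $\gamma=1.$

Suppose $p\geq2.$ Then (\ref{step1}) forces $p=c=2,$ $\gamma=1$ and $\rho=0.$ Along the string from $v$ to $u$ the values of $D$ begin with $0,1,$ so $D_u$ is the determinant $a-2a_kp_k$ of this string. This is an odd integer. Let $B'$ be the branch of weight $2$ at $u.$ Since $\rho=0,$ the divisor $D$ contains no end over $B'.$ By the nondegeneracy of the intersection form, it is therefore a pull-back from $Y$ over $B'.$ By (\ref{basic}), its value over the first vertex of $B'$ is not an integer. So $B'$ is not split, by (U). If $B'$ contained an arrow, then Lemma \ref{propagate} and the vanishing of $D$ at that arrow would make this value an integer. Hence $B'$ is dead, and it is a tail by (P2).

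We have shown that $c_u=c_{v_k}=2,$ and that the branches at $u$ other than $B$ are either two arrows, or an arrow and a tail of weight $2.$ It remains to show that $k=1.$

\textit{Step 2: $v=v_{k-1}.$} Suppose $k\geq2,$ and write $t=t_2.$ The tail at $v_k$ has one lift in each $B_j.$ Let $\alpha_j$ be the value of $D$ at the end of that lift; it is a nonnegative integer. This time (\ref{basic}) gives
$$\sigma_1=\alpha_1a_k-a_{k-1}p_{k-1}p_k/\gamma,\qquad 1/\gamma\geq\alpha_1+pp_kt/2,\qquad\sigma_1+at\geq\alpha_2a_k.$$
If $t<0,$ then $\alpha_1\leq1+pp_k|t|/2.$ Since $a>a_kp_kp,$ we get
$$\sigma_1+at<a_k+|t|(a_kp_kp/2-a)<a_k-a_kp_kp/2\leq0,$$
a contradiction.

For the other two cases, note that (\ref{basic}) for the lifted tail in $B_j$ reads $\alpha_j=p_kD_{w}-d'D_{v_k},$ where $w$ is its first vertex, and that its first edge is unramified at $v_k.$

If $t=0,$ then $D$ has the same value at the two lifts of $v_k,$ so $\alpha_1\equiv\alpha_2\pmod{p_k}$ by (U). But $\alpha_1\leq1$ and $0\leq\alpha_2a_k\leq\sigma_1<\alpha_1a_k,$ so $\alpha_1=1$ and $\alpha_2=0.$ This is a contradiction.

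If $t>0,$ then $\gamma=1$ and $\alpha_1=0.$ The value of $D$ at the lift of $v_k$ in $B_1$ is then $a_k-a_{k-1}p_{k-1}p_k,$ an integer prime to $p_k.$ By (U), $D_w$ is an integer, and so $\alpha_1$ is prime to $p_k.$ This is again a contradiction.
\end{proof}

\begin{proposition}\label{necessary}
Either (i) or (ii) holds.
\end{proposition}

\begin{proof}
By Proposition \ref{exceptional} we may assume that all split branches are tails. Then all nodes lie in the core. Suppose a special node $v$ has two split tails, of weights $p<a.$ Its other weights are $1,$ so its other branches are two arrows, and $m_v=2ap.$ By (\ref{deadgcd}), $c_v$ divides $2a$ and $2p.$ Hence $c_v=2,$ and (ii) holds with $N=2ap.$ Otherwise every special node has valency three, and it is good by Proposition \ref{weightone}(b).
\end{proof}

\section{End curve functions}\label{ec}

In this section we assume (i) or (ii). We first check that the link is a $\qhs.$ Over a vertex of valency two all curves are rational, so only the nodes need attention.

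At a good node, $c_v$ divides $g_v\cdot f=m_v/p_v.$ So the edge toward the tail is unramified. The other two neighbors have multiplicities $\pm1$ modulo $c_v,$ so their edges have one lift each. Thus a single rational curve lies over $E_v.$ In Case (i), it follows that $\wt T$ is the tree obtained from $T$ by replacing the tail at each special node by $c_v$ copies.

In Case (ii), (\ref{deadgcd}) shows in the same way that exactly two edges at the node carrying the arrows are ramified. If $N=2ap,$ the two tails are doubled. If $N>2ap,$ the whole branch containing the first node is doubled. Again $\wt T$ is a tree of rational curves.

The ``if'' part of the next proposition extends the argument of \cite[Corollary 4.2]{zhs}. The point of the converse is that an end curve on $X^{min}$ need not come from the plane.

\begin{proposition}\label{planeends}
The singularity $\xfn$ is a splice quotient if and only if every tail of $T$ outside the core has an end curve whose lifts are $\Q$-Cartier.
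\end{proposition}

\begin{proof}
We may assume that $\gmin$ has a node. An end in the core is the full preimage of a plane curve, and so it is $\Q$-Cartier. Hence the condition is sufficient, by Lemma \ref{descent} and Theorem \ref{ect}.

Conversely, let $\xfn$ be a splice quotient. Fix a tail outside the core, of weight $p$ at a node $v,$ and a lift of it attached at $\tilde v.$ Then $\tilde v$ is a node of $\gmin,$ either by Lemma \ref{survive}(b) or because it is the only node of $\wt T.$ By Lemma \ref{survive}(a), the lifted tail gives a nonempty string in $\gmin.$ Let $E$ be its leaf, and let $C$ be a $\Q$-Cartier end curve at $E.$ Let $\sigma$ generate the stabilizer of the lifted tail, and let $q$ be its order. We first make $C$ invariant under $\sigma,$ by the argument of Hilbert's Theorem 90.

By Lemma \ref{principal}, $\sigma^*C-C=\dv\chi$ on $X^{min}.$ The function $\chi$ is a nonzero constant on $E_{\tilde v},$ which we may take to be $1.$ Put $\chi_i:=\prod_{j=0}^{i-1}(\sigma^j)^*\chi,$ so that $\dv\chi_i=(\sigma^i)^*C-C.$ Then $\chi_q$ is a $\sigma$-invariant unit with value $1$ at the singular point. Dividing $\chi$ by its $q$th root, we may assume $\chi_q=1.$ Now $\theta:=\chi_0+\dots+\chi_{q-1}$ equals $q$ on $E_{\tilde v}$ and satisfies $\chi\,\sigma^*\theta=\theta.$ Hence $C':=C+\dv\theta$ is effective and $\sigma$-invariant, and does not contain $E_{\tilde v}.$ It has the same intersection numbers as $C.$ Moving outward from $\tilde v,$ we see that it is disjoint from every exceptional curve other than $E,$ and that it is an end curve at $E.$ It is $\Q$-Cartier because $C$ is.

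It remains to show that the image $C_0$ of $C'$ is an end curve of the tail. Contract the tail and its lift. We obtain a map of germs of cyclic quotient singularities, which is the quotient by $\sigma$ and is unramified off $E_v.$ Let $\wt C$ be the lift to this germ of any end curve of the tail. Both $C'$ and $\wt C$ are $\sigma$-invariant, so they are the pull-backs of their images. On $X^{min}$ both are end curves at $E$ (Lemma \ref{descent}), so after the contraction they have the same intersection number with $E_{\tilde v}.$ Therefore $C_0\cdot E_v=1/p$ on the contracted surface. The pull-back of $E_v$ to $Y$ has coefficient $1/p$ on the last curve of the tail, and larger coefficients on the others by (P1). Hence $C_0$ is an end curve. Its lifts are the translates of $C'.$
\end{proof}

\begin{proposition}\label{criterion}
Let $v$ be a special node of the core carrying an arrow $f_v,$ and put $c=c_v$ and $\hat f=f/f_v.$ Let $g=0$ be an end curve of a split tail of weight $p$ at $v.$ Its lifts are $\Q$-Cartier if and only if
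$$f_v=\varepsilon g^p+\hat f^{\,c-1}h^c$$
for some $h\in\OO$ and some unit $\varepsilon\in\OO.$
\end{proposition}

\begin{proof}
The curve $g=0$ has $c$ lifts both in $X_{f,n}$ and in its quotient $X_{f,c},$ whose link is also a $\qhs.$ Taking pull-backs and norms of functions, we may therefore assume $n=c.$

Suppose that the identity holds. Then $\prod_{\zeta^c=1}(z-\zeta\hat fh)=\varepsilon\hat fg^p.$ The factors are permuted transitively by $G,$ up to constants. No two of them vanish on the same lift of $g=0,$ since $z$ does not vanish there. So each factor vanishes on exactly one lift, and otherwise only on arrows, which are $\Q$-Cartier. Hence the lifts are $\Q$-Cartier.

Conversely, let $C$ be a $\Q$-Cartier lift. As $n=c,$ the cover is unramified near the tail. So the admissible divisor for the lifted tail is $pC+Z,$ with $Z$ compact. The lift $A$ of the arrow $f_v$ is a curvette at $v.$ By Lemma \ref{principal}, $pC+Z-A=\dv\phi$ for some meromorphic function $\phi.$ The function $\psi:=z\phi$ is holomorphic. Its divisor on $X_{f,c}$ is the sum of $pC$ and the reduced preimage of $\hat f=0.$

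Write $\psi=\sum_{i=0}^{c-1}\psi_iz^i$ with $\psi_i\in\OO.$ Then $\psi_1$ is the average of $\phi$ over $G.$ The group $G$ has two fixed points on the curve over $E_v,$ and at the one not on $A$ the function $\phi$ is regular and nonzero. Evaluating there shows that $\psi_1$ is a unit. By the Weierstrass preparation theorem, $\psi$ is a unit times $z-H$ for some $H\in\OO.$ Since $\psi$ vanishes where $z=\hat f=0,$ we have $H=\hat fh.$ Taking norms, we find that $f-\hat f^ch^c$ is a unit times $\hat fg^p.$
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We prove Theorems \ref{analytic} and \ref{all} one case at a time, assuming only (i) or (ii). The Main Theorem then follows. Indeed, one direction is Proposition \ref{necessary}. For the other, the link is a $\qhs$ by section \ref{ec}. The graph $\gmin$ depends only on $T$ and $n,$ and by Theorem \ref{all} it is the graph of a splice quotient.

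\subsection{Case (i)}\label{casei}

Here Theorem \ref{analytic} follows at once from Propositions \ref{planeends} and \ref{criterion}, since the unit $\varepsilon$ can be absorbed into $g.$

For Theorem \ref{all} we need the graded ring of the valuation $\nu$ defined by a good node $v.$ We drop the subscript $v$ from the numerical data. Let $I_m:=\{\phi\in\OO:\nu(\phi)\geq m\}$ and $R:=\bigoplus I_m/I_{m+1},$ and write $\ini\phi\in R$ for the initial form. Either $\nu$ is a monomial valuation, or $v$ is the last node in the resolution of $f_v$ and $g_v$ is the last semiroot of $f_v.$ The theory of generating sequences \cite[\S8]{Spiv} gives
$$R=\C[\eta^j:j\in S][\xi]\subset\C[\eta,\xi],\qquad\deg\eta=p,\quad\deg\xi=a,\quad\xi=\ini g_v.$$
The function $\xi^p/\eta^a$ is a coordinate on $E_v,$ with its zero at the tail and its pole at the third branch. The factors of $\ini\phi$ in $\C[\eta,\xi]$ record the points of $E_v$ through which the components of $\phi=0$ are attached. In particular:
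\begin{itemize}
\item if all components of $\phi=0$ are attached through the third branch, then $\ini\phi\in\C^*\eta^{\,g_v\cdot\phi};$ thus $\ini\hat f_v\in\C^*\eta^L;$
\item $\phi=0$ is an end curve of the tail if and only if $\ini\phi\in\C^*\xi;$
\item $\phi=0$ is a curvette at $v,$ away from the zero and the pole, if and only if $\ini\phi=\lambda\xi^p+\lambda'\eta^a$ with $\lambda\lambda'\neq0.$
\end{itemize}
We call a function as in the last item \textit{general at} $v.$ The factor $f_v$ is general at $v,$ and replacing it by another such function does not change $T.$

\subsubsection*{Existence}
Start with any $f$ with graph $T.$ Write $f=f_0\prod f_v,$ the product being over the special nodes. Since $e_v\in S_v,$ we can choose $h_v$ with initial form $\eta^{e_v}$ at $v.$ Consider the system of equations
$$F_v=\Phi_v(x,y,F):=g_v^{p_v}+h_v^{c_v}\Big(f_0\prod_{u\neq v}F_u\Big)^{c_v-1}.$$
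If each $F_u$ is general at $u,$ then $\Phi_v(x,y,F)$ is general at $v,$ by (\ref{ae}).

We have $\Phi(0,0,0)=0.$ Let $J$ be the matrix $(\partial\Phi_v/\partial F_u)$ at the origin. An entry $J_{vu}$ can be nonzero only if $f$ has just the two factors $f_u,f_v,$ with $c_v=2$ and $e_v=0.$ In that case $L=a_v,$ so $f_u\cdot f_v=p_va_v,$ which is the intersection multiplicity of two disjoint curvettes at $v.$ In terms of the dual cycles, $E_u^*\cdot E_v^*=(E_v^*)^2.$ If $J_{uv}$ were nonzero as well, we would get $(E_u^*-E_v^*)^2=0,$ contradicting negative definiteness. Hence $J^2=0.$

By the implicit function theorem, the system has a holomorphic solution $F(x,y)$ with $F(0)=0.$ Since $J^2=0,$ the iterates of $\Phi$ starting from $(f_v)$ converge to $F$ in the $(x,y)$-adic topology. Being general at $v$ depends only on a finite jet, so each $F_v$ is general at $v.$ Thus $f_0\prod F_v$ has graph $T$ and satisfies (\ref{decomp}) at every special node.

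\subsubsection*{When every curve gives a splice quotient}
Fix a special node $v$ and the function $\hat f=\hat f_v.$ On the set of pairs $(g,h)$ with $\ini g\in\C^*\xi$ and $\ini h\in\C^*\eta^e,$ consider the map
$$\Psi(g,h):=g^p+\hat f^{\,c-1}h^c\in I_{ap}.$$
Its differential is $pg^{p-1}\delta g+c(\hat fh)^{c-1}\delta h.$ By (\ref{ae}), the two coefficients have initial forms $\xi^{p-1}$ and $\eta^{a-e},$ up to constants. Let $\mathfrak a\subset R$ be the ideal that these forms generate. The largest integer not in $S$ is $\mu-1,$ so the top degree of $R/\mathfrak a$ is
$$m_0=a(p-2)+p(a-e+\mu-1).$$
The inequality in Theorem \ref{all} says exactly that $m_0\leq ap.$

Suppose $m_0\leq ap.$ Choose $g,h$ so that $f_v-\Psi(g,h)$ has order $m>ap.$ The initial form of this difference lies in $\mathfrak a.$ So we can raise its order by adding to $g$ a term of order at least $m-a(p-1)>a,$ and to $h$ a term of order at least $m-p(a-e)>pe.$ Repeating this gives a formal solution of (\ref{decomp}). By Artin's approximation theorem \cite{Artin}, there is a convergent solution with the same initial forms.

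Suppose $m_0>ap.$ First, any solution of (\ref{decomp}) lies in the domain of $\Psi.$ Indeed, $\eta^{(c-1)L}(\ini h)^c=\lambda\xi^p+\lambda'\eta^a$ with $\lambda'\neq0.$ If $\lambda\neq0,$ the right side is square-free and prime to $\eta,$ which is impossible.

Next, $\xi^{p-1},\eta^{a-e}$ is a regular sequence in $R.$ Hence the initial form of every element of the ideal $(g^{p-1},(\hat fh)^{c-1})$ lies in $\mathfrak a.$ Now $\Psi$ induces a polynomial map from a space of sufficiently high jets of pairs $(g,h)$ to $I_{ap}/I_{m_0+1}.$ Since $R/\mathfrak a$ is nonzero in degree $m_0,$ the differential of this map is nowhere surjective. By Sard's theorem its image has measure zero. The functions general at $v$ form a nonempty open subset of the target, so one of them is not of the form (\ref{decomp}). Substituting it for $f_v$ gives a curve with graph $T$ for which $\xfn$ is not a splice quotient. This completes Case (i).

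\subsection{Case (ii)}\label{caseii}

The tails outside the core are the two at the first node $v,$ the node of multiplicity $2ap.$ Equations of their end curves form a coordinate system $x,y,$ in which the valuation $\nu$ of $E_v$ is monomial, with $\nu(x)=p$ and $\nu(y)=a.$ The curve $x=0$ belongs to the tail of weight $a.$ Each of the two curves has two lifts. So, as in the proof of Proposition \ref{criterion}, the condition of Proposition \ref{planeends} holds for $n$ if and only if it holds for $2.$ We assume from now on that $n=2.$

\subsubsection*{The normal form for $N=2ap$}
By Propositions \ref{planeends} and \ref{criterion}, we have a splice quotient if and only if, for some choice of the end curves,
\begin{equation}\label{two}
f_1=\varepsilon_1x^a+f_2h_1^2=\varepsilon_2y^p+f_2h_2^2
\end{equation}
with units $\varepsilon_1,\varepsilon_2.$ This implies that the ideal $(f_1,f_2)$ contains $(x^a,y^p).$ Both have colength $ap,$ so they are equal. Each $f_k$ is then a combination of $x^a$ and $y^p,$ and the coefficients are units since $f_k$ is a curvette at $v.$ Multiplying $x$ and $y$ by units gives the form stated in Theorem \ref{analytic}.

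Conversely, let $f_1=x^a+y^p$ and $f_2=x^a+\varepsilon y^p.$ Then $\varepsilon(0)\neq1$ because $f_1\cdot f_2=ap,$ and (\ref{two}) holds with $h_1^2=1/\varepsilon$ and $h_2=1.$ The choice $\varepsilon=-1$ proves existence.

\subsubsection*{The normal form for $N>2ap$}
Put $\varphi:=x^a-y^p.$ Suppose that $\ini\psi=\varphi$ and that $\ini K$ is a monomial of weight $N.$ Near the point $\varphi=0$ of $E_v$ there are coordinates $s,t$ in which $E_v=\{s=0\}$ and
$$\psi^2+K=s^{2ap}(t^2+s^{N-2ap}\cdot\text{unit}).$$
Hence $\psi^2+K$ has type $W(p,a,N).$ In particular this applies to
$$f_{p,a,N}=(\varphi+x^iy^j)^2+4x^iy^{j+p}.$$

For any $f$ of this type, and any choice of the end curves, we may scale $x$ and $y$ so that $\ini f=\varphi^2.$ Let $E_1$ and $E_2$ be the lifts of $E_v,$ numbered so that $z/\varphi=1$ on $E_1,$ and let $\nu_1,\nu_2$ be their valuations. Let $X_k$ and $Y_k$ be the lifts of $x=0$ and $y=0$ on the tails at $E_k.$ Let $\sigma$ be the involution $z\mapsto-z.$

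First let $f=f_{p,a,N}.$ Put $H=x^a+y^p+x^iy^j,$ $P=(H+z)/2$ and $Q=P-x^a.$ Then
$$P\cdot\sigma P=x^ay^p,\qquad Q\cdot\sigma Q=-x^{a+i}y^j.$$
The initial form of $P$ is $x^a$ on $E_1$ and $y^p$ on $E_2.$ It follows that $\nu_2(Q)=ap$ and $\nu_1(Q)=N-ap>ap.$ We have $P=H$ on $X_2$ and $Y_1,$ and $P=0$ on $X_1$ and $Y_2.$ So the divisors of $x,y,P,Q$ on $X_{f,2}$ are
$$X_1+X_2,\qquad Y_1+Y_2,\qquad aX_1+pY_2,\qquad(a+i)X_1+jY_1.$$
The determinant of this system is $\pm N.$ Hence all four curves are $\Q$-Cartier, and we have a splice quotient.

Conversely, let $f$ give a splice quotient, and choose $x,y$ so that the four lifts are $\Q$-Cartier. The graph of $\wt X,$ with its ends and its involution, is the same as for $f_{p,a,N}.$ By Lemma \ref{principal}, there are functions $P$ and $Q$ whose divisors on $\wt X$ have the same coefficients as those of the functions above.

Write $P=A+Bz$ with $A,B\in\OO.$ The divisor of $P$ shows that $P/x^a$ is a nonzero constant $\lambda_1$ on $E_1,$ and that $P/y^p$ is a nonzero constant $\lambda_2$ on $E_2.$ So $2Bz=P-\sigma P$ has initial form $\lambda_1x^a-\lambda_2y^p$ on $E_1.$ It follows that $B$ is a unit and $\lambda_1=\lambda_2=2B(0).$ After dividing by $2B,$ we have $P=(H+z)/2$ for some $H\in\OO,$ and $\lambda_1=\lambda_2=1.$ The norm of $P$ is $x^ay^p$ times a unit with value $1$ at the origin. Absorbing this unit into $x,$ we get
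$$f=H^2-4x^ay^p.$$

Similarly, $\nu_1(Q-\sigma Q)=ap=\nu_1(z),$ so the coefficient of $z$ in $Q$ is a unit. We may therefore assume that $Q=P-A'$ with $A'\in\OO.$ Both $P$ and $Q$ vanish to order at least $a$ along $X_1,$ so $A'=\varepsilon x^a.$ Moreover $\varepsilon(0)=1,$ because $\nu_1(Q)>ap.$ The norm $\varepsilon^2x^{2a}-\varepsilon x^aH+x^ay^p$ of $Q$ is a unit times $x^{a+i}y^j.$ Hence
$$H=\varepsilon x^a+\varepsilon^{-1}y^p+\varepsilon'x^iy^j$$
for some unit $\varepsilon'.$ In the coordinates $\varepsilon^{1/a}x,\ \varepsilon^{-1/p}y$ we have the same formulas with $\varepsilon=1$ and a new unit $\varepsilon'.$ Finally, choose a unit $\lambda$ with $\lambda^{N-2ap}=\varepsilon'.$ Then $f_{p,a,N}(\lambda^px,\lambda^ay)=\lambda^{2ap}f.$ This completes the proof of Theorem \ref{analytic}, and of the existence statement in Theorem \ref{all}.

\subsubsection*{When every curve gives a splice quotient}
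Suppose $p=2$ and $a=3.$ Then $f$ has multiplicity $4,$ and after one blow-up its strict transform has only a double point. The formula for the canonical resolution of a double cover \cite[III.7, V.22]{BHPV} shows that $X_{f,2}$ has geometric genus $1.$ Being Gorenstein, it is minimally elliptic \cite{Laufer}, and so it is a splice quotient \cite{Okuma}.

For all other $p$ and $a$ we have $ap-a-2p>0.$ Suppose first that $N=2ap.$ Fix $f_2,$ and apply the argument of section \ref{casei} to the map $(g,h)\mapsto g^a+f_2h^2,$ where $\nu(g)=p$ and $h$ is a unit. The ideal $\mathfrak a$ is now $(x^{a-1},y^p).$ It does not contain $x^{a-2}y^{p-1},$ whose weight $2ap-a-2p$ exceeds $ap.$ So the first equation in (\ref{two}) has no solution for general $f_1.$

Now let $N>2ap,$ and put $q:=N-2ap.$ Choose monomials $K$ and $M$ of weights $N$ and $N+1,$ and let $f=\varphi^2+K.$ All the curves $f+sM,$ $s\in\C,$ have type $W(p,a,N).$ If they all gave splice quotients, they would all be isomorphic by Theorem \ref{analytic}. Then $M$ would lie in the ideal $(f,f_x,f_y),$ which contains the tangent space to the contact orbit of $f.$ Write $M=\Theta(f),$ where $\Theta$ is the sum of a vector field and a multiplication operator. Let $\Theta_d$ be the part of $\Theta$ that raises weights by $d.$ Then
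\begin{equation}\label{graded}
\Theta_d(\varphi^2)+\Theta_{d-q}(K)=\begin{cases}M&\text{if }d=q+1,\\0&\text{otherwise.}\end{cases}
\end{equation}

The vector fields tangent to $\varphi=0$ are generated by the Euler field $\mathcal E,$ of weight $0,$ and the Hamiltonian field, of weight $ap-a-p>1.$ There is no monomial of weight $1.$ So for $d\leq1,$ the equation $\Theta_d(\varphi^2)=0$ implies that $\Theta_d=0,$ except that $\Theta_0$ may be $\lambda(\mathcal E-2ap)$ with $\lambda\in\C.$ By induction on $d,$ (\ref{graded}) shows that $\Theta_d=0$ for $d<0$ and that $\Theta_0$ has this form. Taking $d=q,$ we see that $\varphi$ divides $\Theta_0(K)=\lambda qK,$ so $\lambda=0.$ Taking $d=1,$ we then get $\Theta_1=0.$ Taking $d=q+1,$ we find that $\varphi$ divides the monomial $M,$ which is absurd. This completes the proof of Theorem \ref{all}, and with it the proof of the Main Theorem. \qed

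\end{document}
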